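\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\epsilon}{\varepsilon}

\title[Random self-affine sets with singular noise]{The dimension of homogeneous random self-affine sets with singular noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

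\begin{document}

\begin{abstract}
We consider homogeneous ($1$-variable) random self-affine sets in $\R^d$ whose translations are sampled afresh at each level. If the laws of the translations give no mass to hyperplanes, then almost surely the Hausdorff and box-counting dimensions both equal the minimum of $d$ and the affinity dimension. This condition characterises the noise for which the formula holds for every system. The linear parts are arbitrary invertible contractions, no separation is assumed, and the noise may live on a set of dimension zero. The proof rests on a small ball inequality that is uniform over sequences of matrices. It also shows that in the random recursive ($\infty$-variable) model the dimension can drop only if the translations are purely atomic modulo a proper invariant subspace.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a self-affine set is at most its affinity dimension, a number computed from the linear parts of the defining maps. Coincidences among the translations can make the inequality strict, and one then speaks of a dimension drop. Randomness ought to destroy such coincidences, and it is natural to ask how much randomness is needed. We determine exactly which noise prevents a drop in the homogeneous random model, and prove a companion result for the random recursive model. Troscheit~\cite{Tro} computed the box-counting dimension of both models for planar box-like carpets and raised the issue of when a drop occurs. Here the matrices and the ambient dimension are arbitrary.

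We recall the deterministic picture first. A finite family of invertible affine contractions $f_j(x)=A_jx+t_j$ of $\R^d$, called an iterated function system (IFS), has a unique non-empty compact attractor $F=\bigcup_jf_j(F)$. The carpets of Bedford~\cite{Bed} and McMullen~\cite{McM} exhibit a dimension drop. Falconer~\cite{Fal} and Solomyak~\cite{Sol} showed that there is no drop for Lebesgue almost all translations if $\|A_j\|<1/2$. Results for individual systems need hypotheses on the matrices. For separated systems, B\'ar\'any, Hochman and Rapaport~\cite{BHR} treated the planar strongly irreducible case, and Li, Pan and Zhang~\cite{LPZ} the Zariski dense case in all dimensions. The exact overlaps conjecture on the line was recently proved by OpenAI~\cite{OAI} and by Kittle and Kogler~\cite{KK}, and Rapaport~\cite{Rap} extended it to diagonal systems.

Work on random self-affine sets has concentrated on two extremes. When the translations take finitely many values, a drop can persist. This is seen in the homogeneous carpets of Gui and Li~\cite{GL}, in the percolation models of Gatzouras and Lalley~\cite{GaL}, Barral and Feng~\cite{BF} and Barral and Brunet~\cite{BB}, and in~\cite{Tro}. When the translations have a density, it disappears. Jordan, Pollicott and Simon~\cite{JPS} proved this for arbitrary contractions perturbed independently at every node by noise with a bounded density; see also Jordan and Jurga~\cite{JJ} and Gu and Miao~\cite{GM}. Falconer and Miao~\cite{FM} and J\"arvenp\"a\"a et al.~\cite{Jar} obtained the affinity dimension for random codings and Lebesgue almost all translations. B\'ar\'any, K\"aenm\"aki and Rams~\cite{BKR} randomised diagonal linear parts instead.

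We show that a density is not needed. In the homogeneous model it suffices that the noise gives no mass to hyperplanes (Theorem~\ref{thm:one}), and this condition is necessary if the conclusion is to hold for all systems (Corollary~\ref{cor:iff}). No Frostman condition, Fourier decay or other quantitative regularity is assumed. The result is stable, so the drop tends to zero along finite random systems approximating such noise (Theorem~\ref{thm:stable}). In the recursive model even less is required (Theorem~\ref{thm:inf}). We do not compute the dimension for purely atomic noise, which includes the deterministic problem.

With a bounded density, a single random translation supplies the transversality estimate on which the proofs in~\cite{Fal,JPS} rest. With singular noise the estimate has to be collected from all levels at once. This is done in Theorem~\ref{thm:ball}, the main new ingredient. Its proof bounds the set of frequencies whose orbits resonate with the noise, in the spirit of the Erd\H{o}s--Kahane argument~\cite{PSS}. We pass to a stationary process of conditional measures, following Furstenberg~\cite{Fur}, and use a reverse martingale, related to Host's method~\cite{Host}, to produce very short almost resonant vectors. These are then expanded to unit size, as in the exponential drift of Benoist and Quint~\cite{BQ}. The principle that differences at arbitrarily fine scales accumulate also underlies~\cite{OAI,KK}, and Frostman bounds for exponentially separated convolutions on the line are due to Shmerkin~\cite{Shm}. We use none of these results.

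Section~\ref{sec:not} fixes notation. Sections~\ref{sec:one} and~\ref{sec:inf} state the results for the $1$-variable and $\infty$-variable models. Section~\ref{sec:ex} gives examples, including those that show sharpness, and Section~\ref{sec:proofs} contains the proofs.

\section{Notation and basic definitions}\label{sec:not}

We write $\dim_H$, $\overline\dim_B$ and $\dim_B$ for the Hausdorff, upper box-counting and box-counting dimension. The Fourier transform of a probability measure is $\widehat\lambda(v)=\int\ee^{\ii\langle y,v\rangle}\,d\lambda(y)$. Spaces of probability measures carry the weak topology.

\subsection{Random iterated function systems}
Let $\Lambda=\{1,\dots,N\}$ and let $\mathbf p=(p_i)_{i\in\Lambda}$ be a probability vector with positive entries. The $i$-th IFS has $m_i\ge0$ maps, and all maps are indexed by
\[
\cE=\{(i,j): i\in\Lambda,\ 1\le j\le m_i\},\qquad \pi(i,j)=i.
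\]
For each $e\in\cE$ we fix $A_e\in GL_d(\R)$ with $\|A_e\|<1$. For each $i$ we fix a compactly supported probability measure $\Theta_i$ on $(\R^d)^{m_i}$, with marginals $\theta_{(i,j)}$. A random IFS is obtained by choosing $i$ according to $\mathbf p$, then $(t_j)_j$ according to $\Theta_i$, and taking the maps $x\mapsto A_{(i,j)}x+t_j$. The systems of~\cite{Tro} have point masses for the $\Theta_i$.

\begin{defn}
A probability measure on $\R^d$ is \emph{hyperplane-free} if it gives zero mass to every affine hyperplane. For $d=1$ this means that it has no atoms.
\end{defn}

\subsection{Codings}
For a word $u=e_1\dots e_n$ over $\cE$ put $A_u=A_{e_1}\cdots A_{e_n}$ and $p(u)=p_{\pi e_1}\cdots p_{\pi e_n}$. The map $\pi$ acts on words letter by letter. We write $x|n=x_1\dots x_n$ for the prefixes of a sequence $x$, and $[u]$ for the cylinder of $u$.

\subsection{Singular values}
Let $\alpha_1(M)\ge\dots\ge\alpha_d(M)$ be the singular values of $M$. For $0\le s\le d$ the \emph{singular value function} is
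\[
\phi^s(M)=\prod_{i=1}^d\alpha_i(M)^{\beta_i},\qquad \beta_i=\min\{1,(s-i+1)^+\},
\]
and $\phi^s(M)=|\det M|^{s/d}$ for $s>d$. It is submultiplicative~\cite{Fal}. We also use
\[
V(M)=\det(\Id+MM^\top)^{1/2}=\prod_{i=1}^d(1+\alpha_i(M)^2)^{1/2},
\]
which is comparable to the number of unit cubes needed to cover the image of the unit ball under $M$. Note that $V(M)\ge\phi^s(M)$ for $0\le s\le d$. For $0<b\le a<1$, let $\cA(a,b)$ be the compact set of matrices whose singular values all lie in $[b,a]$.

\section{Results for $1$-variable self-affine sets}\label{sec:one}

In this model one random IFS is chosen for each level, and it is used throughout that level. We assume that $m_i\ge1$ for all $i$, that $m_i\ge2$ for some $i$, and that each $\Theta_i$ is the product of its marginals.

\begin{defn}
Let $\omega=(\omega_k)$ be an i.i.d.\ sequence with law $\mathbf p$. Let $t_{k,e}$, for $k\ge1$ and $e\in\cE$, have law $\theta_e$ and be independent of each other and of $\omega$. The \emph{$1$-variable attractor} is
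\[
F_\omega=\{\Pi x: x\in\cE^{\N},\ \pi x=\omega\},\qquad \Pi x=\sum_{k\ge1}A_{x|k-1}\,t_{k,x_k}.
\]
Its \emph{pressure} is
\[
P_1(s)=\lim_{n\to\infty}\frac1n\,\E\log\sum_{\pi u=\omega|n}\phi^s(A_u).
\]
\end{defn}

The limit exists by subadditivity. The function $P_1$ is continuous and strictly decreasing to $-\infty$, and $P_1(0)>0$. Its zero $s_1$ is the affinity dimension of the model.

\begin{theo}\label{thm:one}
If every $\theta_e$ is hyperplane-free, then almost surely
\[
\dim_HF_\omega=\dim_BF_\omega=\min\{d,s_1\}.
\]
\end{theo}

Together with Example~\ref{ex:one}, this characterises the noise that rules out a dimension drop.

\begin{cor}\label{cor:iff}
For a compactly supported probability measure $\theta$ on $\R^d$, the following are equivalent.
\begin{enumerate}
\item The measure $\theta$ is hyperplane-free.
\item For every system in which each $\theta_e$ is a translate of $\theta$, we have $\dim_HF_\omega=\min\{d,s_1\}$ almost surely.
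\item For every such system, $\overline\dim_BF_\omega=\min\{d,s_1\}$ almost surely.
\end{enumerate}
\end{cor}

The next statement applies in particular to finitely supported laws, that is, to finite collections of deterministic IFSs as in~\cite{Tro}.

\begin{theo}\label{thm:stable}
Suppose that every $\theta_e$ is hyperplane-free, and let $\epsilon>0$. There are neighbourhoods of the $\theta_e$ such that, if the $\theta_e$ are replaced by any compactly supported laws in these neighbourhoods, then almost surely
\[
\min\{d,s_1\}-\epsilon\le\dim_HF_\omega\le\overline\dim_BF_\omega\le\min\{d,s_1\}.
\]
\end{theo}

Both theorems come from the following inequality. Since two points of $F_\omega$ share much of their noise, we allow the noise to be present only on a set $I$ of levels.

\begin{theo}\label{thm:ball}
There is a constant $c_d\ge1$, depending only on $d$, with the following property. Let $\theta_1,\dots,\theta_Q$ be hyperplane-free, let $0<b\le a<1$ and let $\epsilon>0$. Then there are $C<\infty$ and neighbourhoods of the $\theta_i$ such that the following holds for all $\theta_1',\dots,\theta_Q'$ in these neighbourhoods.

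Let $M\in GL_d(\R)$, let $A_1,\dots,A_n\in\cA(a,b)$, and put $M_k=MA_1\cdots A_k$. Let $I\subset\{1,\dots,n\}$, and let $(\xi_k)_{k\in I}$ be independent, with laws among the $\theta_i'$. Then
\[
\sup_{x\in\R^d}\Prob\Big(\Big|\sum_{k\in I}M_{k-1}\xi_k-x\Big|\le1\Big)\le C\ee^{\epsilon n}\,c_d^{\,n-\#I}\prod_{k\in I}\frac{V(M_k)}{V(M_{k-1})}.
\]
\end{theo}

The constant $C$ comes from a compactness argument and is not effective. When all levels are present the product telescopes, and we recover the usual transversality estimate.

\begin{cor}\label{cor:frost}
Let $\xi_k$ be i.i.d.\ with a compactly supported hyperplane-free law, and let $0<t<s\le d$. There is $C<\infty$ such that, for all $A_1,A_2,\ldots\in\cA(a,b)$ and all invertible $M$ with $\|M\|\le1$, the series $X=\sum_{k\ge1}A_1\cdots A_{k-1}\xi_k$ satisfies
\[
\sup_{x\in\R^d}\E|MX-x|^{-t}\le C/\phi^s(M).
\]
In particular, the law of $X$ satisfies a Frostman condition with every exponent less than $d$.
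\end{cor}

\section{Results for $\infty$-variable self-affine sets}\label{sec:inf}

Now each node of the construction has its own random IFS. We allow $m_i=0$ and arbitrary joint laws $\Theta_i$, and we assume that $\sum_ip_im_i>1$.

\begin{defn}
For each finite word $u$ over $\cE$ choose a label $\tau(u)\in\Lambda$ with law $\mathbf p$ and, for each $i$, a vector $(t_{(i,j)}(u))_j$ with law $\Theta_i$. All these choices are independent. A finite or infinite word $x$ is \emph{present} if $\pi x_k=\tau(x|k-1)$ for all $k$. The \emph{$\infty$-variable attractor} is
\[
F_\tau=\{\Pi x: x\in\cE^{\N}\text{ is present}\},\qquad \Pi x=\sum_{k\ge1}A_{x|k-1}\,t_{x_k}(x|k-1).
\]
Its affinity dimension $s_\infty$ is the zero of
\[
P_\infty(s)=\lim_{n\to\infty}\frac1n\log\sum_{u\in\cE^n}p(u)\phi^s(A_u).
\]
\end{defn}

A finite word $u$ is present with probability $p(u)$, and $F_\tau$ is non-empty with positive probability.

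\begin{theo}\label{thm:inf}
Suppose that there is no linear subspace $U\ne\R^d$, invariant under all $A_e$, such that every $\theta_e$ projects to a purely atomic measure on $\R^d/U$. Then, almost surely on the event $F_\tau\ne\varnothing$,
\[
\dim_HF_\tau=\dim_BF_\tau=\min\{d,s_\infty\}.
\]
\end{theo}

\begin{cor}\label{cor:irr}
The conclusion of Theorem~\ref{thm:inf} holds if the $A_e$ have no common invariant subspace other than $\{0\}$ and $\R^d$, and at least one $\theta_e$ is not purely atomic.
\end{cor}

\section{Examples}\label{sec:ex}

\subsection{Example}
Let $X=\sum_n\pm2^{-n!}$ with independent fair signs. The law of $(X,X^2,\dots,X^d)$ is supported on a set of Hausdorff dimension zero. It is hyperplane-free, because a hyperplane meets the moment curve in at most $d$ points.

As in~\cite[Example~5.1]{Tro}, choose with equal probabilities between two maps with linear part $\mathrm{diag}(1/2,1/3)$ and three maps with linear part $\mathrm{diag}(1/2,1/4)$. For $1\le s\le2$ we have $2P_1(s)=\log(3/2)-(s-1)\log12$. Perturb arbitrary deterministic translations by independent copies of $\delta(X,X^2)$, where $\delta>0$. Then $\dim_HF_\omega=\log18/\log12$ almost surely, even if the unperturbed attractor is a single point.

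\subsection{Example}\label{ex:one}
Suppose that $\theta$ gives mass $\kappa>0$ to a hyperplane. After a rotation, the first coordinate is constant on this hyperplane. Take $N=1$ and two maps with linear part $\mathrm{diag}(1/4,1/16,\dots,1/16)$ and noise $\theta$, so that $s_1=1/2$.

Up to an error $O(16^{-n})$, the point $\Pi x$ is determined by $x|n$ and by the first coordinates of $t_{k,x_k}$ for $n<k\le2n$. Almost surely, the two translations have the same first coordinate on at least $(\kappa^2-o(1))n$ of these levels. Hence $\overline\dim_BF_\omega\le(2-\kappa^2)/4<s_1$.

\subsection{Example}
Suppose that the first coordinate of $\theta$ is purely atomic, with masses $w_1,w_2,\dots$. After passing to an equivalent measure, $K=\sum_l\sqrt{w_l}$ is finite. Take $N=1$ and $m>K^2$ maps with linear part $\mathrm{diag}(m^{-2},m^{-4},\dots,m^{-4})$ and noise $\theta$, so that $s_\infty=1/2$.

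Along the paths of length $n$ below a given node, the expected number of distinct strings of first coordinates is at most
\[
\sum_{l_1,\dots,l_n}\min\{1,m^nw_{l_1}\cdots w_{l_n}\}\le m^{n/2}K^n.
\]
Covering at scale $m^{-4n}$ as in Example~\ref{ex:one} and applying the Borel--Cantelli lemma gives $\overline\dim_BF_\tau\le(3/2+\log K/\log m)/4<s_\infty$ almost surely. Conversely, if no one-dimensional projection of $\theta$ is purely atomic, then Theorem~\ref{thm:inf} applies for all matrices. That theorem therefore identifies the measure classes of noise that always prevent a drop.

The two models differ here. A non-trivial mixture of a point mass and Lebesgue measure on a ball always prevents a drop in the $\infty$-variable model, but not in the $1$-variable model.

\subsection{Example}
Consider a box-like system of non-separated type in the sense of~\cite{Tro}, in which some diagonal matrix is not a multiple of the identity. This matrix preserves only the two axes, and an anti-diagonal matrix swaps them. By Corollary~\ref{cor:irr}, moving a single rectangle horizontally by a non-atomic random amount removes the dimension drop in the $\infty$-variable model.

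\section{Proofs}\label{sec:proofs}

We begin with Theorem~\ref{thm:ball} and the upper bounds, which serve both models. The lower bounds follow in two separate parts.

Fix $0<b\le a<1$ and put $R=\sqrt d$. Given matrices $B_k$ with $B_k^{-1}\in\cA(a,b)$, define $G_{l,k}$ for all $l,k$ by
\[
G_{k,k}=\Id,\qquad G_{k-1,k}=B_k^\top,\qquad G_{l,k}G_{k,j}=G_{l,j}.
\]
If $\eta_k=B_k\eta_{k-1}$ for all $k$, then $\langle\eta_k,v\rangle=\langle\eta_l,G_{l,k}v\rangle$. In the next proposition, $\lambda_k$ should be thought of as the conditional law of such an orbit of frequencies, recentred, after it has been observed at unit precision up to time $k$.

\begin{prop}\label{prop:stat}
Let $T$ be an invertible measure preserving map of a probability space $(\Omega,\Prob)$. Let $\cF_k=T^{-k}\cF_0$, $k\in\Z$, be increasing $\sigma$-algebras with intersection $\cF_{-\infty}$. Let $(B_k,z_k,\lambda_k)=(B_0,z_0,\lambda_0)\circ T^k$, where $B_k$ is $\cF_{-\infty}$-measurable with $B_k^{-1}\in\cA(a,b)$, and where $z_k\in\R^d$ and the probability measure $\lambda_k$ on the closed ball $B(0,R)$ are $\cF_k$-measurable. Suppose that, as random measures,
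\begin{equation}\label{eq:mart}
\E(\delta_{z_k}*\lambda_k\mid\cF_{k-1})=(B_k)_*\lambda_{k-1}.
\end{equation}
Then, up to null sets, the event $\Omega^+$ that $\lambda_k$ is not a point mass does not depend on $k$. If $\sigma$ is hyperplane-free, then for $\sigma$-almost every $v$,
\[
\lim_{k\to-\infty}|\widehat\lambda_k(G_{k,0}v)|=0\qquad\text{almost surely on }\Omega^+.
\]
\end{prop}

\begin{proof}
\emph{Step 1: an equivariant subspace.} By a monotone class argument, \eqref{eq:mart} may be tested against bounded functions that depend $\cF_{k-1}$-measurably on the sample point. In particular $z_k+\operatorname{supp}\lambda_k\subset B_k\operatorname{supp}\lambda_{k-1}$ almost surely.

Let $W_k$ be the linear span of the differences of points of $\operatorname{supp}\lambda_k$. Then $W_k\subset B_kW_{k-1}$. The two dimensions have the same distribution, so $W_k=B_kW_{k-1}$ almost surely. This proves the first claim, with $\Omega^+=\{W_0\ne\{0\}\}\in\cF_{-\infty}$ up to null sets.

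Put $|x|_l=\operatorname{dist}(x,W_l^\perp)$. Since $G_{l+1,l}\in\cA(a,b)$ maps $W_l^\perp$ onto $W_{l+1}^\perp$,
\begin{equation}\label{eq:semi}
b|x|_l\le|G_{l+1,l}\,x|_{l+1}\le a|x|_l.
\end{equation}
Also, $|\widehat\lambda_l(x)|$ depends only on the orthogonal projection of $x$ to $W_l$, whose length is $|x|_l$.

\emph{Step 2: short resonant vectors.} For fixed $x\in\R^d$, \eqref{eq:mart} gives
\begin{equation}\label{eq:fmart}
\E\big(\ee^{\ii\langle z_k,G_{k,0}x\rangle}\,\widehat\lambda_k(G_{k,0}x)\mid\cF_{k-1}\big)=\widehat\lambda_{k-1}(G_{k-1,0}x).
\end{equation}
So $|\widehat\lambda_k(G_{k,0}x)|$, $k\in\Z$, is a bounded submartingale. As $k\to-\infty$ it converges almost surely to an $\cF_{-\infty}$-measurable limit $\Gamma(x)$, and $g_k(x)=\E|\widehat\lambda_k(G_{k,0}x)|^2$ decreases to a limit $g(x)$.

Suppose that the proposition fails. By Egorov's theorem there is a Borel set $\Xi$ with $\sigma(\Xi)>0$ on which $g_k\to g$ uniformly, and such that $\Prob(\Omega^+\cap\{\Gamma(x)>0\})>0$ for all $x\in\Xi$. Fix $v\in\Xi$ in the support of $\sigma|_\Xi$, and put
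\[
S=\Omega^+\cap\{\Gamma(v)>0\}.
\]
On $\Omega^+$ we have $\sigma(v+W_0^\perp)=0$. By Fubini's theorem we can therefore choose deterministic vectors $w_i\to0$ such that $v+w_i\in\Xi$, and $|w_i|_0>0$ almost surely on $\Omega^+$. Define
\[
D(w)=\sup_{l\in\Z}\big(1-|\widehat\lambda_l(G_{l,0}w)|\big).
\]
We claim that
\begin{equation}\label{eq:short}
\lim_{i\to\infty}\Prob\big(S\cap\{D(w_i)>\gamma\}\big)=0\qquad\text{for every }\gamma>0.
\end{equation}

Let $\delta>0$, and choose $j<0$ with $g_j-g\le\delta^2$ on $\Xi$. For $k<j$ put
\begin{gather*}
Z(x)=\exp\Big(\ii\sum_{k<l\le j}\langle z_l,G_{l,0}x\rangle\Big),\\
Y_1(x)=Z(x)\,\widehat\lambda_j(G_{j,0}x),\qquad Y_0(x)=\widehat\lambda_k(G_{k,0}x).
\end{gather*}
By \eqref{eq:fmart}, $Y_0(x)=\E(Y_1(x)\mid\cF_k)$. Hence $\|Y_1(x)-Y_0(x)\|_2^2=g_j(x)-g_k(x)\le\delta^2$ for $x\in\Xi$. Write $w=w_i$ and $C=Rb^{-|j|}$. Since $Z$ is a character and $x\mapsto\widehat\lambda_j(G_{j,0}x)$ is $C$-Lipschitz,
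\[
|Y_1(v+w)-Z(w)Y_1(v)|\le C|w|,\qquad |Y_1(w)-Z(w)|\le C|w|.
\]
The first inequality gives $\|Y_0(v+w)-Z(w)Y_0(v)\|_2\le2\delta+C|w|$. Now $Y_0(v+w)$ is $\cF_k$-measurable, and the best $\cF_k$-measurable approximation to $Z(w)Y_0(v)$ is $\E(Z(w)\mid\cF_k)Y_0(v)$. With the second inequality and $|Z(w)|=1$, we obtain
\[
\big\|\,|Y_0(v)|\,(1-|Y_0(w)|)\,\big\|_2\le\big\|Y_0(v)\big(Z(w)-Y_0(w)\big)\big\|_2\le2\delta+2C|w|.
\]
Let $k\to-\infty$, then $i\to\infty$, then $\delta\to0$. This shows that $\Gamma(v)(1-\Gamma(w_i))\to0$ in $L^2$, and so $\E[1_S(1-\Gamma(w_i))]\to0$. Since $S\in\cF_{-\infty}$, the maximal inequality for the non-negative supermartingale $1-|\widehat\lambda_l(G_{l,0}w_i)|$ gives
\[
\gamma\,\Prob\big(S\cap\{D(w_i)>\gamma\}\big)\le\E[1_S(1-\Gamma(w_i))].
\]
This proves \eqref{eq:short}.

\emph{Step 3: crossing times.} A vector of moderate size cannot be almost resonant unless $\lambda_l$ is almost degenerate, which happens at few times $l$. We transport copies of $w_i$ from many starting times until they have moderate size. The point is to ensure that they do not all arrive at those few times.

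Let $\rho=\sqrt a$, and for $\omega\in\Omega$ let $\cS=\{k\in\Z:T^k\omega\in S\}$. For $\omega\in S$ consider the matrices $\rho^{k}G_{0,k}$ with $k\in\cS$ and $k\le0$. Their norms are at most $\rho^{|k|}$. Finitely many of them span the same linear space as all of them, and the absolutely convex hull of such a finite set is a neighbourhood of $0$ in that space. So there is a least integer $J(\omega)\ge0$ such that all these matrices lie in the absolutely convex hull of those with $k\ge-J(\omega)$. Note that $J(\omega)$ does not depend on $i$.

Fix $w=w_i$. For $k\in\cS$ and $l\in\Z$ define
\[
\Phi(k,l)=\sup\{\rho^{k'-k}\,|G_{l,k'}w|_l:\ k'\in\cS,\ k'\le k\}.
\]
The function $M\mapsto|G_{l,k}Mw|_l$ is a seminorm on matrices. Hence the supremum is attained at some $k'\ge k-J(T^k\omega)$. It is almost surely positive, by the choice of $w_i$.

By \eqref{eq:semi}, $\Phi(k,l+1)/\Phi(k,l)\in[b,a]$. So there is a least $l=l(k)$ with $\Phi(k,l)\le1/R$, and $\Phi(k,l(k))>b/R$. For $k<k''$ in $\cS$ we have $\Phi(k'',l)\ge\rho^{k-k''}\Phi(k,l)$. It follows that $k\mapsto l(k)$ is at most $K$-to-one, where $K=1+\log b/\log\rho$.

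\emph{Step 4: mass transport.} Choose $J$ with $\Prob(\omega\in S:J(\omega)>J)<\Prob(S)/4$. On $\Omega^+$ put
\[
\kappa=\min\{1-|\widehat\lambda_0(x)|:\ x\in W_0,\ \rho^Jb/R\le|x|\le1/R\}.
\]
For each such $x$, the function $\langle\cdot,x\rangle$ is non-constant on $\operatorname{supp}\lambda_0$ and takes values in $[-1,1]$. Thus $\kappa>0$ by compactness. Choose $\gamma>0$ with
\[
K\,\Prob(\Omega^+\cap\{\kappa\le\gamma\})<\Prob(S)/2.
\]
Let $S'$ be the set of $\omega\in S$ such that $J(\omega)\le J$ and $D(w)(T^{k}\omega)\le\gamma$ for all $k\in\cS\cap[-J,0]$. By \eqref{eq:short} we can fix $w=w_i$ so that $\Prob(S')\ge\Prob(S)/2$.

Suppose that $T^k\omega\in S'$ and $l(k)=0$. Let $k'\in\cS\cap[k-J,k]$ attain the supremum defining $\Phi(k,0)$. Then $x=G_{0,k'}w$ satisfies
\[
\rho^Jb/R\le|x|_0\le1/R,\qquad 1-|\widehat\lambda_0(x)|\le D(w)(T^{k'}\omega)\le\gamma.
\]
Hence $\omega\in\Omega^+$ and $\kappa(\omega)\le\gamma$. The crossing times are equivariant under $T$, so
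\begin{align*}
\Prob(S')&=\sum_{l\in\Z}\Prob\big(\omega\in S',\ l(0)=l\big)=\E\,\#\{k:T^k\omega\in S',\ l(k)=0\}\\
&\le K\,\Prob(\Omega^+\cap\{\kappa\le\gamma\})<\Prob(S)/2.
\end{align*}
This is a contradiction.
\end{proof}

Compactness turns this into a statement about finite orbits: at resonant times, an orbit is almost determined by the previous observations.

\begin{lma}\label{lma:var}
Let $\sigma$ be hyperplane-free and let $\delta,\epsilon>0$. There are $n_0$ and a neighbourhood $\mathcal U$ of $\sigma$ with the following property. Let $n\ge n_0$, and let $B_1,\dots,B_n$ be deterministic with $B_k^{-1}\in\cA(a,b)$. Let $\eta_0$ be a bounded random vector and put $\eta_k=B_k\eta_{k-1}$. Let $(\cG_k)_{k=0}^n$ be a filtration such that $q_k=\E(\eta_k\mid\cG_k)$ satisfies $|\eta_k-q_k|\le R$. If $\sigma'\in\mathcal U$ and $I\subset\{1,\dots,n\}$ are such that $\operatorname{Re}\widehat{\sigma'}(\eta_k)\ge\delta$ almost surely for all $k\in I$, then
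\[
\sum_{k\in I}\E|\eta_{k-1}-q_{k-1}|^2\le\epsilon n.
\]
\end{lma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$ and $\sigma'\to\sigma$. In each of them, let $\lambda_k$ be the conditional law of $\eta_k-q_k$ given $\cG_k$. Put $z_k=q_k-B_kq_{k-1}$ and $\iota_k=1_I(k)$. Then $|z_k|\le R+R/b$, and \eqref{eq:mart} holds for the filtration $(\cG_k)$. For $k\in I$ and $0\le j\le k$,
\begin{equation}\label{eq:res}
\delta\le\big|\E\big(\widehat{\sigma'}(\eta_k)\mid\cG_{k-j}\big)\big|\le\int|\widehat\lambda_{k-j}(G_{k-j,k}v)|\,d\sigma'(v).
\end{equation}

The quadruples $(B_k,\iota_k,z_k,\lambda_k)$ lie in a fixed compact metric space $\mathcal X$. Extend each sequence to $\Z$ by a constant, shift it by an independent uniform element of $\{1,\dots,n\}$, and let $\Prob$ be a weak limit point of the resulting laws on $\mathcal X^{\Z}$. Then $\Prob$ is shift invariant. Let $\cF_k$ be generated by all the $B_l$ and $\iota_l$, together with the $z_l$ and $\lambda_l$ for $l\le k$.

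Test \eqref{eq:mart} against a bounded continuous function on $\R^d$ and a continuous function of finitely many generators of $\cF_{k-1}$. In each finite system the resulting identity holds for all but boundedly many shifts, because the $B_l$ and $\iota_l$ are deterministic there. Hence \eqref{eq:mart} holds for $\Prob$.

For fixed $j$ the integrands in \eqref{eq:res} are bounded and uniformly Lipschitz in $v$. So this inequality also passes to the limit: almost surely on $\{\iota_0=1\}$,
\[
\int|\widehat\lambda_{-j}(G_{-j,0}v)|\,d\sigma(v)\ge\delta\qquad\text{for all }j\ge0.
\]
By Proposition~\ref{prop:stat} and bounded convergence, $\Prob(\Omega^+\cap\{\iota_0=1\})=0$. But the variance of a measure on $B(0,R)$ is a continuous function of the measure, so the counterexamples give $\E[\iota_0\operatorname{Var}\lambda_{-1}]\ge\epsilon$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
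Write $\check\theta$ for the reflection of $\theta$ in the origin. Put $\sigma=Q^{-1}\sum_i\theta_i*\check\theta_i$, and define $\sigma'$ in the same way from the $\theta_i'$. Then $\sigma$ is hyperplane-free, $\sigma'$ depends continuously on the $\theta'_i$, and $|\widehat{\theta_i'}|^2\le Q\widehat{\sigma'}$.

We reverse time. For $\zeta\in\R^d$ and $0\le k\le n$ put
\[
\eta_k=M_{n-k}^\top\zeta,\qquad V_k=V(M_{n-k}).
\]
Then $\eta_k=B_k\eta_{k-1}$ with $B_k^{-1}=A_{n-k+1}^\top$, and $1\le V_k/V_{k-1}\le b^{-d}$. Relabel $I$ and the $\xi_k$ by $k\mapsto n-k+1$. The product in the theorem becomes $\prod_{k\in I}V_{k-1}/V_k$. Majorising the indicator of the unit ball by a function whose Fourier transform is supported in the unit ball (Esseen's inequality), we find that the probability in the theorem is at most a dimensional constant times
\begin{equation}\label{eq:ess}
\int_{|\zeta|\le1}\prod_{k\in I}\big|\E\,\ee^{\ii\langle\eta_k,\xi_k\rangle}\big|\,d\zeta.
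\end{equation}

For $\delta>0$ and $I'\subset\{1,\dots,n\}$, let $E(I')$ be the set of $|\zeta|\le1$ such that $\widehat{\sigma'}(\eta_k)\ge\delta$ for all $k\in I'$. We claim that there are $C=C(\sigma,a,b,\delta,\epsilon)$ and a neighbourhood of $\sigma$ such that, for $\sigma'$ in this neighbourhood,
\begin{equation}\label{eq:vol}
\operatorname{vol}E(I')\le C\ee^{\epsilon n}c_d^{\,n-\#I'}\prod_{k\in I'}\frac{V_{k-1}}{V_k}.
\end{equation}

We may assume that the volume is positive. Let $\zeta$ be uniformly distributed on $E(I')$. We define successively finer finite partitions $\cG_0,\dots,\cG_n$ of $E(I')$, writing $q_k=\E(\eta_k\mid\cG_k)$. The partition $\cG_0$ records which cube of the standard unit grid contains $\eta_0$. On each atom of $\cG_{k-1}$, translate the grid so that $B_kq_{k-1}$ is the centre of a cube, and split the atom according to the cube that contains $\eta_k$. Then $|\eta_k-q_k|\le R$.

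We need three counting bounds. Let $\mathbb B$ be the unit ball. If $\zeta,\zeta'\in\mathbb B$, and $Y^\top\zeta$ and $Y^\top\zeta'$ lie in one unit cube for some matrix $Y$, then
\begin{equation}\label{eq:ell}
\zeta-\zeta'\in\sqrt{4+d}\;(\Id+YY^\top)^{-1/2}\,\mathbb B.
\end{equation}
First, $\cG_0$ has at most $c_dV_0$ atoms. Second, by \eqref{eq:ell} with $Y=M_0$, each atom of $\cG_n$ has volume at most $c_d/V_n$. Third, put $Y=M_{n-k+1}$ and $Y'=M_{n-k}$, so that $YY^\top\le Y'Y'^\top$. On an atom of $\cG_{k-1}$, the vector $\eta_k$ lies in a translate of $\sqrt{4+d}\,Y'^\top(\Id+YY^\top)^{-1/2}\mathbb B$, and
\[
V\big(Y'^\top(\Id+YY^\top)^{-1/2}\big)^2=\frac{\det(\Id+YY^\top+Y'Y'^\top)}{\det(\Id+YY^\top)}\le2^d\frac{V_k^2}{V_{k-1}^2}.
\]
So each atom of $\cG_{k-1}$ splits into at most $c_dV_k/V_{k-1}\le c_db^{-d}$ atoms of $\cG_k$. These three bounds fix $c_d$.

Let $x_k$ be the probability that $\eta_k$ is not in the cube centred at $B_kq_{k-1}$. Chebyshev's inequality gives $x_k\le4b^{-2}\,\E|\eta_{k-1}-q_{k-1}|^2$. Fano's inequality bounds the conditional Shannon entropy by
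\[
H(\cG_k\mid\cG_{k-1})\le\big(2+\log(c_db^{-d})\big)\sqrt{x_k}.
\]
Apply Lemma~\ref{lma:var}, with a sufficiently small parameter in place of $\epsilon$, and the Cauchy--Schwarz inequality. We get $\sum_{k\in I'}H(\cG_k\mid\cG_{k-1})\le\epsilon n+C$, where the constant takes care of $n<n_0$. Therefore
\[
\log\frac{V_n\operatorname{vol}E(I')}{c_d}\le H(\cG_n)\le\log(c_dV_0)+\epsilon n+C+\sum_{k\notin I'}\log\frac{c_dV_k}{V_{k-1}},
\]
which gives \eqref{eq:vol}.

Finally, split \eqref{eq:ess} according to the set $I'$ of those $k\in I$ for which $\widehat{\sigma'}(\eta_k)\ge\delta$. By \eqref{eq:vol}, the integral is at most
\[
\sum_{I'\subset I}(Q\delta)^{\#(I\setminus I')/2}\operatorname{vol}E(I')\le C\ee^{\epsilon n}\big(1+c_db^{-d}\sqrt{Q\delta}\big)^n\,c_d^{\,n-\#I}\prod_{k\in I}\frac{V_{k-1}}{V_k}.
\]
Choose $\delta$ so that the bracket is at most $\ee^\epsilon$. This proves the theorem with $2\epsilon$ in place of $\epsilon$.
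\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frost}]
Let $0<r<1$ and $n=\lceil\log r/\log a\rceil$. Condition on the $\xi_k$ with $k>n$, and apply Theorem~\ref{thm:ball} to the matrix $M/r$ with $I=\{1,\dots,n\}$. We have $V(M_n)\le2^{d/2}$ and $V(M_0)\ge r^{-s}\phi^s(M)$. So, for every $\epsilon>0$,
\[
\Prob(|MX-x|\le r)\le C_\epsilon\, r^{s-\epsilon}/\phi^s(M).
\]
Take $\epsilon<s-t$ and integrate over $r$, using $\phi^s(M)\le1$.
\end{proof}

From now on, $a$ and $b$ are chosen so that every $A_e$ lies in $\cA(a,b)$. The upper bound is Falconer's covering argument~\cite{Fal}.

\begin{lma}\label{lma:upper}
For all compactly supported laws, $\overline\dim_BF_\omega\le\min\{d,s_1\}$ and $\overline\dim_BF_\tau\le\min\{d,s_\infty\}$ almost surely.
\end{lma}

\begin{proof}
Let $s\le d$ be such that the relevant pressure is negative. The sum of $\phi^s(A_u)$ over all finite words used in the construction is almost surely finite. In the first model this follows from Kingman's theorem, and in the second the sum has finite mean.

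Given $r<1$, stop each infinite word at its first prefix $u$ with $\alpha_{\lceil s\rceil}(A_u)\le r$. Then $\alpha_{\lceil s\rceil}(A_u)>br$. The set $\Pi[u]$ lies in a translate of the image of a fixed ball under $A_u$, so it is covered by $Cr^{-s}\phi^s(A_u)$ balls of radius $r$. Summing over $u$ gives upper box-counting dimension at most $s$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:one}}

We extend $\omega$ to a two-sided sequence with law $\mathbf p^{\Z}$, and let $\Pi$ act on the positive coordinates of $x\in\cE^{\Z}$. The next lemma is a relative form of the subadditive variational principle of Cao, Feng and Huang~\cite{CFH}.

\begin{lma}\label{lma:vp}
For each $s\ge0$ there is an ergodic shift invariant measure $\nu$ on $\cE^{\Z}$ with $\pi_*\nu=\mathbf p^{\Z}$ and
\[
h(\nu)-H(\mathbf p)+\lim_{m\to\infty}\frac1m\int\log\phi^s(A_{x|m})\,d\nu(x)\ge P_1(s).
\]
\end{lma}

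\begin{proof}
Give $u\in\cE^n$ the probability $p(u)\phi^s(A_u)/\sum_{\pi u'=\pi u}\phi^s(A_{u'})$. Concatenate independent such words with a uniformly random phase. This gives an invariant measure $\nu_n$ with $\pi_*\nu_n=\mathbf p^{\Z}$, and
\[
nh(\nu_n)+\E\log\phi^s(A_u)=nH(\mathbf p)+\E\log\sum_{\pi u'=\omega|n}\phi^s(A_{u'})\ge nH(\mathbf p)+nP_1(s).
\]
For fixed $m$, submultiplicativity gives
\[
\frac1n\E\log\phi^s(A_u)\le\frac1m\int\log\phi^s(A_{x|m})\,d\nu_n+O(m/n).
\]
Take a weak limit point of the $\nu_n$, use upper semicontinuity of entropy, and let $m\to\infty$. The resulting invariant measure satisfies the inequality. Both terms that depend on $\nu$ are averages over the ergodic decomposition, and almost every component projects to the ergodic measure $\mathbf p^{\Z}$. So some component has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:stable}]
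By Lemma~\ref{lma:upper}, only the lower bounds remain. Let $0<s<\min\{d,s_1\}$ and take $\nu$ from Lemma~\ref{lma:vp}. Put $h=h(\nu)-H(\mathbf p)$. By Kingman's theorem, $-\frac1n\log\alpha_i(A_{x|n})$ converges $\nu$-almost everywhere to a constant $\chi_i$, and $0<\chi_1\le\dots\le\chi_d$. Since $P_1(s)>0$,
\begin{equation}\label{eq:h}
h>\sum_i\beta_i\chi_i,\qquad\text{where }0\le\beta_i\le1\text{ and }\sum_i\beta_i=s.
\end{equation}
Let $(\nu_\omega)$ be the disintegration of $\nu$ over $\pi$. The relative Shannon--McMillan--Breiman theorem~\cite{Bog} states that $-\frac1n\log\nu_{\pi x}[x|n]\to h$ for $\nu$-almost every $x$.

\emph{Step 1: typical words.} Fix a small $\epsilon>0$. Constants implicit in $O(\cdot)$ will depend only on the matrices and on $\nu$. Call $u\in\cE^L$ \emph{good} if
\[
\nu[u]\ge p(u)\ee^{-(h+\epsilon)L}\qquad\text{and}\qquad\alpha_i(A_u)\le\ee^{-(\chi_i-\epsilon)L}\ \text{ for all }i.
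\]
Each word of $\Lambda^L$ has at most $\ee^{(h+\epsilon)L}$ good preimages under $\pi$. By the Shannon--McMillan--Breiman theorem and Kingman's theorem, we can choose $L$ so large that the good words have total measure greater than $1-\epsilon/2$. We also require $c_d2^d\le\ee^{\epsilon L}$.

Write $x_1x_2\ldots=u_1u_2\ldots$ with $u_k\in\cE^L$. By Birkhoff's theorem for the $L$-th power of the shift and Markov's inequality, the frequency of bad blocks is less than $\epsilon$ with probability greater than $1/2$. So there are a set $\mathcal Y$ with $\nu(\mathcal Y)>0$ and an integer $n_0$ such that, for $x\in\mathcal Y$ and $n\ge n_0$:
\begin{enumerate}
\item[(i)] $\nu_{\pi x}[u_1\dots u_n]\le\ee^{-(h-\epsilon)Ln}$;
\item[(ii)] at most $\epsilon n$ of the blocks $u_1,\dots,u_n$ are bad;
\item[(iii)] $\alpha_i(A_{u_1\dots u_n})\ge\ee^{-(\chi_i+\epsilon)Ln}$ for all $i$.
\end{enumerate}
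Put $\mathcal Y_\omega=\mathcal Y\cap\pi^{-1}\omega$. Fix $\omega$, a point $x\in\mathcal Y_\omega$ and a radius $r=\ee^{-\Delta}$ so small that $n=\lceil\Delta/(L\chi_1)\rceil\ge n_0$. We will show that
\begin{equation}\label{eq:goal}
\E\,\nu_\omega\{y\in\mathcal Y_\omega:|\Pi x-\Pi y|\le r\}\le Cr^{s-O(\epsilon)},
\end{equation}
where the expectation is over the translations and $C$ does not depend on $\omega$, $x$ or $r$.

\emph{Step 2: agreement and disagreement.} For $y\in\mathcal Y_\omega$, let $I(y)$ be the set of $k\le n$ for which the $k$-th block of $y$ differs from $u_k$. To specify the first $n$ blocks of a $y$ with $I(y)=I$, choose the positions of its bad blocks, then those blocks, and then its good blocks at positions in $I$. By (ii) there are at most $2^n(\#\cE)^{\epsilon Ln}\ee^{(h+\epsilon)L\#I}$ possibilities. By (i),
\begin{equation}\label{eq:agree}
\nu_\omega\{y\in\mathcal Y_\omega:I(y)=I\}\le\ee^{O(\epsilon Ln)}\,\ee^{-hL(n-\#I)}.
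\end{equation}

Now fix such a $y$. For $k\in I$, let $l$ be the first position in the $k$-th block with $x_l\ne y_l$, and let $w$ be the part of $u_k$ before that position. Put $\xi_k=A_wt_{l,x_l}$. The variable $t_{l,x_l}$ occurs once in $\Pi x$ and does not occur in $\Pi y$. Therefore
\[
\Pi x-\Pi y=\sum_{k\in I}A_{u_1\dots u_{k-1}}\xi_k+Y,
\]
where the $\xi_k$ and $Y$ are independent. The laws of the $\xi_k$ belong to the finite hyperplane-free family $\{(A_w)_*\theta_e:|w|<L,\ e\in\cE\}$.

Apply Theorem~\ref{thm:ball} to this family and the class $\cA(a^L,b^L)$, with $M_k=r^{-1}A_{u_1\dots u_k}$. Multiplying by \eqref{eq:agree} and summing over $I$, we bound the left side of \eqref{eq:goal} by
\begin{equation}\label{eq:prod}
C\ee^{O(\epsilon Ln)}\prod_{k=1}^n\Big(\ee^{-hL}+\frac{V(M_k)}{V(M_{k-1})}\Big).
\end{equation}

\emph{Step 3: the product.} Every factor in \eqref{eq:prod} is at most $2$. Suppose that $k\ge n_0$ and that $u_k$ is good. Let $j(k)$ be the number of $i$ with $(\chi_i+\epsilon)Lk\le\Delta$, and let $j'$ be the number of singular values of $M_k$ that are at least $1$. By (iii), $j'\ge j(k)$. Hence
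\[
V(M_k)\le2^{d/2}\phi^{j'}(M_k)\le2^{d/2}\phi^{j'}(M_{k-1})\,\phi^{j'}(A_{u_k})\le2^{d/2}\,V(M_{k-1})\,\phi^{j(k)}(A_{u_k}).
\]
Using that $u_k$ is good, and \eqref{eq:h} for the term $\ee^{-hL}$, we see that the $k$-th factor is at most
\[
\exp\Big(-L\sum_{i\le j(k)}\beta_i\chi_i+O(\epsilon L)\Big).
\]
A given $i$ satisfies $i\le j(k)$ for $\lfloor\Delta/((\chi_i+\epsilon)L)\rfloor$ values of $k\le n$. At most $\epsilon n+n_0$ values of $k$ were excluded. So \eqref{eq:prod} is at most
\[
C\exp\Big(-\Delta\sum_i\frac{\beta_i\chi_i}{\chi_i+\epsilon}+O(\epsilon\Delta)\Big)\le Cr^{s-O(\epsilon)}.
\]
This proves \eqref{eq:goal}.

\emph{Step 4: conclusion.} By \eqref{eq:goal}, the measure $\Pi_*(\nu_\omega|_{\mathcal Y_\omega})$ on $F_\omega$ almost surely has finite $t$-energy for some deterministic $t\ge s-O(\epsilon)$. It is non-zero for a set of $\omega$ of positive measure. So $\dim_HF_\omega\ge s-O(\epsilon)$ with positive probability.

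The set $F_\omega$ is a finite union of invertible affine images of the attractor obtained by discarding the first level. Its dimension is therefore a shift invariant function of an i.i.d.\ sequence, and is almost surely constant. Letting $\epsilon\to0$ and $s\to\min\{d,s_1\}$ proves Theorem~\ref{thm:one}.

The choices of $\nu$, $L$ and $\mathcal Y$ did not involve the laws $\theta_e$. For fixed $s$ and $\epsilon$, these laws entered only through one application of Theorem~\ref{thm:ball}, which remains valid for all laws sufficiently close to the $\theta_e$. This proves Theorem~\ref{thm:stable}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:inf}}

We first find one word along which the accumulated noise is hyperplane-free. We then show that this word can be imposed at regular intervals at little cost.

\begin{lma}\label{lma:word}
Assume the hypothesis of Theorem~\ref{thm:inf}. After refining the labels, without changing $P_\infty$ or the law of $F_\tau$, there is a word $u^*=e_1\dots e_m$ with the following property. If $t_1,\dots,t_m$ are independent with laws $\theta_{e_1},\dots,\theta_{e_m}$, then the law $\theta^*$ of $\sum_lA_{e_1\dots e_{l-1}}t_l$ is hyperplane-free.
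\end{lma}

\begin{proof}
Let $\mathcal Z$ be the set of $\zeta$ such that $\langle A_w^\top\zeta,\cdot\rangle$ has a purely atomic law under $\theta_e$ for every word $w$, possibly empty, and every letter $e$. This is a subspace invariant under all $A_e^\top$. Its orthogonal complement $U$ is invariant under all $A_e$, and every $\theta_e$ is purely atomic modulo $U$. By hypothesis, $\mathcal Z=\{0\}$.

Call a pair $(H,U)$, consisting of a Borel set and a linear subspace, \emph{admissible for $e$} if $\theta_e(H)>0$ and $\langle\zeta,\cdot\rangle$ has no atoms under $\theta_e|_H$ whenever $\zeta\notin U^\perp$. The pair $(\R^d,\{0\})$ is always admissible.

If $\langle\zeta,\cdot\rangle$ is not purely atomic under $\theta_e$, there is an admissible pair with $\zeta\notin U^\perp$. To see this, remove the level sets of $\langle\zeta,\cdot\rangle$ that have positive measure. Take an affine subspace of least dimension that meets the remaining set in positive measure. Let $H$ be this intersection and let $U$ be the direction of the subspace.

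Suppose that we have letters $e_1,\dots,e_k$ with admissible pairs $(H_l,U_l)$, and that some $\zeta\ne0$ is orthogonal to $\sum_lA_{e_1\dots e_{l-1}}U_l$. Since $A_{e_1\dots e_k}^\top\zeta\notin\mathcal Z$, there are $w$ and $e$ such that $\langle A_{e_1\dots e_kw}^\top\zeta,\cdot\rangle$ is not purely atomic under $\theta_e$. Append $w$ with trivial pairs, and append $e$ with the pair just constructed. This increases the dimension of the sum. After at most $d$ steps, $\sum_lA_{e_1\dots e_{l-1}}U_l=\R^d$.

Now split each label $i$ according to the finite partition of $(\R^d)^{m_i}$ generated by the events $\{t_j\in H_l\}$. Discard null cells, multiply $p_i$ by the measure of each cell, and condition $\Theta_i$ on the cell. This changes neither $P_\infty$ nor the law of $F_\tau$. Replace each $e_l$ by a new letter with the same matrix whose law is absolutely continuous with respect to $\theta_{e_l}|_{H_l}$. For every $\zeta\ne0$, one of the independent summands $\langle\zeta,A_{e_1\dots e_{l-1}}t_l\rangle$ then has no atoms. So their sum has none.
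\end{proof}

\begin{lma}\label{lma:frostman}
Let $0<s<\min\{d,s_\infty\}$ be rational. For large $L$, let $\cD$ be the set of words in $\cE^L$ that begin with $u^*$. There are $\gamma<1$ and a probability measure $\nu$ on $\cD^{\N}$ such that
\[
\nu[u]\le\gamma^{n}\,p(u)\phi^s(A_u)\qquad\text{for all }n\ge0\text{ and }u\in\cD^n.
\]
\end{lma}

\begin{proof}
Put $\psi(u)=p(u)\phi^s(A_u)$. Write $s=k+q'/q$ with integers $k$ and $0\le q'<q$. As in Morris~\cite{Mor}, we have $\phi^s(A)=\|\mathcal R(A)\|^{1/q}$ for the representation
\[
\mathcal R(A)=(\wedge^kA)^{\otimes(q-q')}\otimes(\wedge^{k+1}A)^{\otimes q'}.
\]
Let $\mathcal V_n$ be the span of the $\mathcal R(A_u)$ with $u\in\cE^{nm}$. Then $\mathcal R(A_{u^*})\mathcal V_n\subset\mathcal V_{n+1}$. The dimensions are non-decreasing and bounded, so equality holds for some $n$.

Put $l=(n+1)m$ for this $n$. Every $\mathcal R(A_u)$ with $u\in\cE^l$ is a linear combination of the $\mathcal R(A_{u'})$ with $u'\in\cE^l$ beginning with $u^*$. Hence there is $C_0$ such that, for all finite words $x$ and $y$,
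\[
\sum_{u\in\cE^l}\psi(xuy)\le C_0\sum_{u'\in\cE^l,\ u'|m=u^*}\psi(xu'y).
\]
For $L\ge l$, apply this at the start of each block of length $L$. For all $j\ge1$ we get
\[
\sum_{u\in\cD^j}\psi(u)\ge C_0^{-j}\sum_{u\in\cE^{jL}}\psi(u)\ge\big(\ee^{LP_\infty(s)}/C_0\big)^j.
\]
Choose $L$ and $\gamma<1$ with $\gamma\ee^{LP_\infty(s)}>C_0$, and put $\psi'(u)=\gamma^j\psi(u)$ for $u\in\cD^j$. Then $\psi'$ is submultiplicative and $\sum_{\cD^j}\psi'\to\infty$.

The rest follows~\cite{Fal}. Every finite cut set $\mathcal C$ of the tree of words over $\cD$ satisfies $\sum_{\mathcal C}\psi'\ge1$. Indeed, every word is a concatenation of words of $\mathcal C$ and a remainder of bounded length, so $\sum_{\mathcal C}\psi'<1$ would make $\sum_{\cD^j}\psi'$ bounded. The max-flow min-cut theorem for trees now gives a probability measure with $\nu[u]\le\psi'(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
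By Lemma~\ref{lma:upper}, it suffices to prove the lower bound. Let $0<t<s<\min\{d,s_\infty\}$ with $s$ rational, and take $\cD$, $\gamma$ and $\nu$ from Lemma~\ref{lma:frostman}. In this proof, words, lengths and the prefix order $\preceq$ refer to the alphabet $\cD$.

We transfer $\nu$ to the random tree by the second moment method, as in Lyons~\cite{Lyo}. For a word $w$ and $n\ge|w|$ put
\[
X_n(w)=\sum_{u\in\cD^n,\ w\preceq u}1_{\{u\text{ is present}\}}\frac{\nu[u]}{p(u)}.
\]
This is a martingale in $n$. Two words $u,u'\in\cD^n$ with longest common prefix $w'$ are both present with probability at most $Cp(u)p(u')/p(w')$, where $C=(\min_ip_i)^{-L}$. Therefore
\[
\E X_n(w)^2\le C\sum_{w'\succeq w}\frac{\nu[w']^2}{p(w')}\le C\sum_{w'\succeq w}\gamma^{|w'|}\,\nu[w']\,\phi^s(A_{w'}).
\]
The martingales are thus bounded in $L^2$. Their limits $\mu[w]$ define a measure $\mu$ on the present words of $\cD^{\N}$, with expected total mass $1$. This measure depends only on the labels. Since $\phi^s(A_{w'})\le\phi^s(A_w)$ for $w\preceq w'$,
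\begin{equation}\label{eq:energy}
\E\sum_w\frac{\mu[w]^2}{\phi^s(A_w)}\le C\sum_{w'}(|w'|+1)\gamma^{|w'|}\nu[w']<\infty.
\end{equation}
In particular, $\mu$ almost surely has no atoms.

Let $x\ne y$ in $\cD^{\N}$ have longest common prefix $w$, and write $x=wu_0u_1u_2\ldots$ with $u_k\in\cD$. Each $u_k$ begins with $u^*$, and the nodes of $x$ from $wu_0$ onwards are not prefixes of $y$. Hence
\[
\Pi x-\Pi y=A_{wu_0}\sum_{k\ge1}A_{u_1\dots u_{k-1}}\xi_k+Y,
\]
where the $\xi_k$ are i.i.d.\ with law $\theta^*$ and are independent of $Y$. Corollary~\ref{cor:frost} gives
\[
\E|\Pi x-\Pi y|^{-t}\le C/\phi^s(A_{wu_0})\le C'/\phi^s(A_w).
\]
The translations are independent of the labels. So, by \eqref{eq:energy}, the measure $\Pi_*\mu$ on $F_\tau$ has finite expected $t$-energy. Thus $\dim_HF_\tau\ge t$ with positive probability.

Let $q_t=\Prob(\dim_HF_\tau<t)$, where the empty set has dimension $0$. Decomposing at the root gives $q_t=\sum_ip_iq_t^{m_i}$. The only solutions of this equation in $[0,1]$ are $1$ and the extinction probability. Since $q_t<1$, we have $\dim_HF_\tau\ge t$ almost surely on non-extinction. Letting $t\to\min\{d,s_\infty\}$ completes the proof.
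\end{proof}

\end{document}
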